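\documentclass[10pt,conference,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Err}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\eps}{\epsilon}
\newcommand{\mmse}{\operatorname{mmse}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\AMP}{\operatorname{AMP}}
\newcommand{\Sel}{\operatorname{Select}}
\newcommand{\Res}{\operatorname{Restart}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Exact Sparse Recovery with Prior Information\\ Beyond the Weighted $\ell_1$ Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper concerns the recovery of a sparse vector from iid Gaussian measurements when entry $i$ is known to be nonzero with probability $p_i$ and nothing is known about the nonzero values. Weighted $\ell_1$ minimization with the best weights needs about $\sum_i M_1(p_i)$ measurements, where $M_1$ is the minimax risk of soft thresholding. We give a decoder, made of a bounded number of weighted $\ell_1$ programs and message passing steps, that recovers the signal exactly from $\sum_i M(p_i)+\eps n$ measurements. Here $M$ is the minimax risk over all scalar estimators, and $M(p)<M_1(p)$ for $0<p<1$. The failure probability is exponentially small, uniformly over the nonzero values, and the decoder is stable under noise. We also prove that no convex penalty can improve on $\sum_i M_1(p_i)$. The new threshold is therefore strictly better than that of every convex penalty, weighted $\ell_1$ norms included.
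\end{abstract}

\section{Introduction}

Compressed sensing recovers a sparse vector from fewer linear measurements than it has entries. Its standard decoder is $\ell_1$ minimization \cite{CT}. For Gaussian matrices, the number of measurements that this decoder needs for a typical signal, called the weak threshold, is known exactly \cite{D}.

Often some entries are known to be more likely nonzero than others. Khajehnejad, Xu, Avestimehr and Hassibi \cite{KXAH} considered two classes of entries, proposed weighted $\ell_1$ minimization, and computed a recovery threshold from Grassmann angles. Later work treated many classes and general probabilities $p_i$, and identified the best weights \cite{KXAH2,TR,OKH,MP,DJRV}. The resulting threshold is $\sum_i M_1(p_i)$, with $M_1$ as in (\ref{eq:M1}) below. Above it, recovery is exact whatever the nonzero values are. To our knowledge, no lower threshold with this property has been proved for an efficient decoder and an iid Gaussian matrix, even when all $p_i$ are equal. The problem of improving on $\ell_1$ in this way is discussed in \cite{Stojnic,XC}.

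Lower thresholds are known when one of the requirements is dropped. Two-step reweighting gains for amplitude densities that do not vanish to infinite order at the origin \cite{KXAH3}. Column scaling \cite{XC} and spatial coupling \cite{DJaM} gain by changing the matrix. Approximate message passing (AMP) \cite{DMM,BM} gains when the amplitude law is known, also under nonuniform sparsity \cite{SPS}. The closest result is that of Donoho, Johnstone and Montanari \cite{DJM}, who showed that AMP with the minimax denoiser has its transition at $M(p)<M_1(p)$. Success there means that $\|\hat x-x\|^2/n$ is small after a bounded number of iterations, which says nothing about entries far below the largest scale. For example, if $\sqrt n$ entries have sizes $2,4,8,\dots$ and the other nonzero entries are $\pm1$, then after normalization the criterion is met by missing almost the entire support. Allowing the number of iterations to grow with $n$, as in \cite{LW}, does not remove the difficulty, because the dynamic range of a signal is not bounded by any function of $n$.

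We make two contributions. The first is an efficient decoder that achieves \emph{exact} recovery at the threshold $\sum_i M(p_i)$ for \emph{arbitrary} nonzero values (Theorems \ref{thm:instance} and \ref{thm:main}). It alternates two steps. A weighted $\ell_1$ program crosses any range of scales that holds few entries, however wide that range is. AMP then crosses a bounded range that may hold many entries.\footnote{Choosing weights from an earlier estimate goes back to \cite{CWB}, and zero weights on an estimated support are used in \cite{VL,WY}. Tuning AMP by Stein's unbiased risk estimate is taken from \cite{GD,MMB}.} The AMP analysis needs a starting point independent of the matrix, and we show that a few spare rows supply enough independence. The second contribution is a converse: below $\sum_i M_1(p_i)$, every convex penalty fails with overwhelming probability (Theorem \ref{thm:convex}). Celentano and Montanari \cite{CM} proved related asymptotic lower bounds for identically distributed entries, under a bounded width condition on the penalty. Our converse concerns exact recovery only. It needs no such condition, allows unequal $p_i$, and gives an exponential bound.

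\section{Model}

The signal is $x\in\R^n$, with support $S$. In the \emph{nonuniform model}, each index $i$ lies in $S$ independently with a known probability $p_i$. The nonzero values are arbitrary and may depend on $S$, on $n$ and on each other. The model of \cite{KXAH} is the case in which $p_i$ takes two values. We observe
\[
y=Ax+\sigma\e ,
\]
where $A$ is $m\times n$ with $m\le n$, and the entries of $A$ and $\e$ are iid $\mathcal N(0,1)$ and independent of $x$. The noise level $\sigma\ge0$ is unknown. The case of main interest is $\sigma=0$.

An event holds \emph{with overwhelming probability} (w.o.p.) if it fails with probability at most $Ce^{-cn}$. The constants $C,c>0$ may depend on fixed parameters such as the slack $\eps$, but never on $n$, $m$, $x$, $\sigma$ or the $p_i$. We may therefore assume that $n$ is large. The Euclidean norm is $\|\cdot\|$, and $Z$ is a standard normal variable independent of everything else. Operations are counted in real arithmetic.

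For a law $\mu$ on $\R$, let $\mmse(\mu)=\inf_\eta\E(\eta(\Theta+Z)-\Theta)^2$, where $\Theta\sim\mu$ and $\eta$ ranges over measurable functions. Define
\begin{align}
M_1(p)&=\inf_{\lambda\ge0}\big\{p(1+\lambda^2)+(1-p)\E(|Z|-\lambda)_+^2\big\},\label{eq:M1}\\
M(p)&=\sup\big\{\mmse(\mu):\ \mu(\{0\})\ge1-p\big\}.\label{eq:M}
\end{align}
The second function is the minimax risk studied in \cite{BC,DJM}. The question for the next two sections is whether $M_1$ can be replaced by $M$ in the threshold for exact recovery.

\section{Computation of the Weak Threshold}\label{sec:comp}

In this section $x$ is a fixed vector. Let $\Psi$ be the set of compactly supported, piecewise polynomial $C^2$ functions on $\R$. For $\psi\in\Psi$, the estimator $v\mapsto v+\psi(v)$ has risk
\[
r(\psi,\theta)=\E\big(Z+\psi(\theta+Z)\big)^2=1+\E\big[\psi^2+2\psi'\big](\theta+Z).
\]
This is positive and continuous in $\theta$, and it tends to $1$ as $|\theta|\to\infty$.

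Fix $\eps\in(0,1]$, an integer $J$ and a finite nonempty set $\F\subset\Psi$. Constants may depend on these three. Given a partition $K_1,\dots,K_J$ of the indices, put
\[
D(x)=\sup_{\tau>0}\ \sum_{j=1}^J\ \min_{\psi\in\F}\ \sum_{i\in K_j}r(\psi,x_i/\tau).
\]
Letting $\tau\to0$ shows that $D(x)\ge|S|$. Throughout the section we assume that $m\ge D(x)+\eps n$.

Choose $\lambda\ge1$ with $\E(|Z|-\lambda)_+^2\le\eps/4$, and set
\[
\kappa=\frac{\eps}{16\lambda},\qquad \kappa'=\frac{\kappa^2}{1280},\qquad
s=\Big\lfloor\frac{\kappa^2n}{8}\Big\rfloor,\qquad R=\Big\lfloor\frac ns\Big\rfloor+1,\qquad b=\Big\lfloor\frac{\eps n}{6R}\Big\rfloor .
\]
For large $n$ we have $s\ge\kappa^2n/16$, so $R$ and $n/b$ are bounded in terms of $\eps$. Split the rows of $A$ into $3R$ \emph{spare blocks} of $b$ rows and a \emph{main block} of $m_0=m-3Rb$ rows. Then
\begin{equation}\label{eq:m0}
|S|+\eps n/2\ \le\ D(x)+\eps n/2\ \le\ m_0\ \le\ (1-\eps/4)n .
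\end{equation}
Divide each block, and its part of $y$, by the square root of its number of rows. We write $(G,y_G)$ for the main block and $(B,y_B)$ for a spare block. A block is understood to include its part of the noise. The matrix $W=\sqrt{m_0}\,G$ has standard normal entries.

The decoder uses three operations.
\begin{itemize}
\item $\Sel(u,u')$ takes an unused spare block and returns the argument with the smaller residual, $\|y_B-Bu\|$ or $\|y_B-Bu'\|$.
\item $\Res(u)$ takes an unused spare block and returns $u+B^T(y_B-Bu)$.
\item $\AMP_t(u)$ returns the iterate $x^t$ of the following recursion, started at $x^0=u$, $z^{-1}=0$, $d_{-1}=0$:
\begin{gather*}
z^t=y_G-Gx^t+d_{t-1}z^{t-1},\qquad \tau_t=\|z^t\|/\sqrt{m_0},\qquad v^t=(x^t+G^Tz^t)/\tau_t,\\
x_i^{t+1}=\tau_t\big(v_i^t+\psi_{t,j}(v_i^t)\big)\ \ (i\in K_j),\qquad
d_t=\frac1{m_0}\sum_j\sum_{i\in K_j}\big(1+\psi_{t,j}'(v_i^t)\big).
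\end{gather*}
Here $\psi_{t,j}$ minimizes $\sum_{i\in K_j}[\psi^2+2\psi'](v_i^t)$ over $\psi\in\F$. If $\tau_t=0$, we set $x^{t+1}=x^t$ and $d_t=0$.
\end{itemize}

\noindent\textbf{Decoder.} Start from $\hat x^0=0$. For $\ell=0,\dots,R-1$:
\begin{enumerate}
\item Let $T$ index the $\ell s$ entries of $\hat x^\ell$ of largest magnitude, and let $u^\ell$ minimize $\|u_{T^c}\|_1$ subject to $Gu=y_G$.
\item Set $\tilde x^\ell=\Sel(\hat x^\ell,u^\ell)$.
\item Set $\hat x^{\ell+1}=\Sel\big(\tilde x^\ell,\AMP_{t_*}(\Res(\tilde x^\ell))\big)$.
\end{enumerate}
The output is $\hat x=\hat x^R$. Ties are broken by fixed rules, and $t_*$ is a constant with $(1-\eps/4)^{t_*/2}\cdot10n/b\le\kappa'$. The cost is $R$ weighted $\ell_1$ programs and $O(n^2)$ further operations.

We measure an estimate $u$ by $\Err(u)=(\|u-x\|^2+\sigma^2)^{1/2}$. If $u$ is independent of a spare block, then given $u$ the squared residual $\|y_B-Bu\|^2$ has the law of $\Err(u)^2\chi_b^2/b$. Since $\chi^2_b/b\in[1/2,2]$ w.o.p., each call of $\Sel$ satisfies, w.o.p.,
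\begin{equation}\label{eq:select}
\Err(\Sel(u,u'))\le2\min\{\Err(u),\Err(u')\}.
\end{equation}

Let $|x|_{(k)}$ be the $k$th largest magnitude in $x$, with $|x|_{(k)}=0$ for $k>n$. Our aim is to show that, for $\ell=1,\dots,R$,
\begin{equation}\label{eq:inv}
\Err(\hat x^\ell)\le\frac{\kappa\sqrt n}{16}\,a_\ell,\qquad\text{where}\quad
a_\ell=\max\Big\{|x|_{(\ell s)},\ \frac{128\,\sigma}{\kappa\eps\sqrt n}\Big\}.
\end{equation}
The first subsection shows that Step 1 passes from scale $a_\ell$ to scale $a_{\ell+1}$ at the price of a constant factor. The other two show that Step 3 wins this factor back. The bounds are combined in Section \ref{sec:calc}.

\subsection{Derivation of the Weighted $\ell_1$ Bound}

\begin{lemma}\label{lem:lp}
W.o.p., the following holds for all $0\le\ell<R$. If $\ell=0$, or if $\hat x^\ell$ satisfies (\ref{eq:inv}), then
\[
\min\{\Err(\hat x^\ell),\Err(u^\ell)\}\le10\sqrt n\,a_{\ell+1}/\kappa .
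\]
\end{lemma}

\begin{IEEEproof}
We use Gordon's theorem \cite{Gordon} (see also \cite{CRPW}). If $\Omega$ is a closed subset of the unit sphere and $w(\Omega)=\E\sup_{h\in\Omega}\ip gh$ for a standard normal vector $g$, then $\min_{h\in\Omega}\|Wh\|\ge\sqrt{m_0-1}-w(\Omega)-t$ with probability at least $1-e^{-t^2/2}$.

Let $\Omega$ consist of the unit vectors with $\|h_{S^c}\|_1\le\kappa\sqrt n$. For $h\in\Omega$,
\[
\ip gh\le\Big(\|g_S\|^2+\sum_{i\notin S}(|g_i|-\lambda)_+^2\Big)^{1/2}+\lambda\kappa\sqrt n .
\]
By (\ref{eq:m0}), $w(\Omega)\le\sqrt{m_0-\eps n/4}+\eps\sqrt n/16\le\sqrt{m_0}-\eps\sqrt n/16$. Hence, w.o.p.,
\begin{equation}\label{eq:null}
\|h_{S^c}\|_1\ge\kappa\sqrt n\,\|h\|\qquad\text{for all }h\in\ker G .
\end{equation}
Gordon's theorem applied to $W^T$, with (\ref{eq:m0}), shows that w.o.p.\ all $m_0$ singular values of $W$ are at least $\eps\sqrt n/16$. Also $\|\e\|\le2\sqrt n$ w.o.p. On these events there is $x'$ with $Gx'=y_G$ and $\|x'-x\|\le32\sigma/\eps$. The rest of the proof is deterministic.

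Write $a=a_{\ell+1}$, and note that $\sigma$ and $\|x'-x\|$ are at most $\sqrt n\,a$. If $\ell\ge1$ and $a_\ell\le2a$, then $\hat x^\ell$ already satisfies the bound. So assume that $\ell=0$ or $a_\ell>2a$. Let $H=\{i:|x_i|>a\}$. Then $H\subseteq S$ and $|H|\le|T|+s$.

We claim that $|T\setminus H|\le s/2$. For $\ell=0$ the set $T$ is empty. Otherwise $a_\ell=|x|_{(\ell s)}$, so there is a set $I\subseteq H$ of $\ell s$ indices with $|x_i|\ge a_\ell$. Since $|I\setminus T|=|T\setminus I|\ge|T\setminus H|$, we can pair each $i\in T\setminus H$ with its own $i'\in I\setminus T$. For such a pair, $|\hat x_i^\ell|\ge|\hat x^\ell_{i'}|$ and $|x_{i'}|-|x_i|\ge a_\ell/2$. The pair therefore contributes at least $a_\ell^2/8$ to $\|\hat x^\ell-x\|^2$, which is at most $sa_\ell^2/16$ by (\ref{eq:inv}). This proves the claim, and it follows that $|H\triangle T|\le2s$.

Put $h=u^\ell-x'\in\ker G$ and $N=(H\cup T)^c$. We have $\|x'_N\|_1\le2na$. Optimality of $u^\ell$ gives $\|h_N\|_1\le\|h_{H\setminus T}\|_1+2\|x'_N\|_1$. Since $S^c\subseteq N\cup(T\setminus H)$, (\ref{eq:null}) yields
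\[
\kappa\sqrt n\,\|h\|\le\|h_{H\triangle T}\|_1+4na\le\sqrt{2s}\,\|h\|+4na\le\tfrac12\kappa\sqrt n\,\|h\|+4na .
\]
Thus $\|h\|\le8\sqrt n\,a/\kappa$, and $\Err(u^\ell)\le\|h\|+\|x'-x\|+\sigma\le10\sqrt n\,a/\kappa$.
\end{IEEEproof}

\subsection{Derivation of the Message Passing Bound}

We need a form of state evolution that is uniform in $x$, with no moment condition, and that allows the denoisers to depend on the data. The proof uses the conditioning method of \cite{Bolt,BM} in the Gram--Schmidt form of \cite{LW}.

\begin{lemma}\label{lem:amp}
For each fixed $t$ and each deterministic $u\in\R^n$, w.o.p.,
\[
\Err(\AMP_t(u))^2\le(1-\eps/4)^t\,\Err(u)^2+4\sigma^2/\eps .
\]
The constants in the probability bound do not depend on $u$.
\end{lemma}

\begin{IEEEproof}
If $\Err(u)=0$, the iteration stays at $x$. Otherwise rescale $(x,u,\sigma)$ so that $\Err(u)^2=m_0$. This is allowed because the iteration is homogeneous and $D$ is scale invariant. Put
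\[
h^t=x-x^t,\qquad \bar\sigma=\sigma/\sqrt{m_0}\le1,\qquad \rho_t=\Err(x^t)/\sqrt{m_0}.
\]
With $\e$ now denoting the noise of the main block, $z^t=Gh^t+\bar\sigma\e+d_{t-1}z^{t-1}$. For scalars, $X\approx Y$ means that for each fixed $\zeta>0$ we have $|X-Y|\le\zeta$ w.o.p. For vectors it means $\|X-Y\|/\sqrt n\approx0$.

\emph{Step 1: a representation of $G$.} Apply Gram--Schmidt to $h^0,h^1,\dots$ and to $z^0,z^1,\dots$, obtaining orthonormal vectors $q_0,q_1,\ldots\in\R^n$ and $q_0',q_1',\ldots\in\R^{m_0}$. In case of linear dependence, choose the next unit vector by a fixed rule. Write
\[
h^t=\sqrt{m_0}\sum_{k\le t}\alpha_k^tq_k,\qquad z^t=\sqrt{m_0}\sum_{k\le t}\beta_k^tq_k' .
\]
Then $\|\alpha^t\|^2+\bar\sigma^2=\rho_t^2$ and $\|\beta^t\|=\tau_t$. Let $Q_k$ and $Q'_k$ be the projections on the spans of $q_0,\dots,q_k$ and $q'_0,\dots,q'_k$, with $Q'_{-1}=0$. Define
\[
\tilde\phi_k=(I-Q'_{k-1})Wq_k,\qquad \tilde\xi_k=(I-Q_k)W^Tq'_k .
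\]

Reveal $\e,Wq_0,W^Tq_0',Wq_1,W^Tq_1',\dots$ in this order. Each query vector is determined by the earlier answers. Given those answers, the compression of $W$ to the orthogonal complements of the earlier queries is still standard normal. So $\tilde\phi_k$ and $\tilde\xi_k$ are conditionally standard normal on the ranges of $I-Q'_{k-1}$ and $I-Q_k$. Fill in their missing components with independent normal variables. This gives standard normal vectors $\phi_k\in\R^{m_0}$ and $\xi_k\in\R^n$, independent of each other and of $\e$. At most $k+1$ components are filled in, so $\tilde\phi_k\approx\phi_k$ and $\tilde\xi_k\approx\xi_k$.

The number $\ip{q'_k}{Wq_l}$ equals $\ip{\tilde\xi_k}{q_l}$ if $k<l$ and $\ip{\tilde\phi_l}{q_k'}$ if $k\ge l$. In each case the other inner product is zero. Consequently,
\begin{align}
Gh^t&=\sum_{k\le t}\alpha^t_k\tilde\phi_k+\sqrt{m_0}\sum_{k<t}\frac{\ip{\tilde\xi_k}{h^t}}{m_0}\,q'_k,\label{eq:Gh}\\
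G^Tz^t&=\sum_{k\le t}\beta^t_k\tilde\xi_k+\sqrt{m_0}\sum_{k\le t}\frac{\ip{\tilde\phi_k}{z^t}}{m_0}\,q_k.\label{eq:Gz}
\end{align}

\emph{Step 2: a uniform law of large numbers.} Let $\tau$ range over a fixed compact subset of $(0,\infty)$, and $\omega$ over the unit sphere of $\R^{t+1}$. Put $g=\sum_{k\le t}\omega_k\xi_k$ and $v=x/\tau+g$. For $\psi\in\F$ and $k\le t$, Gaussian integration by parts shows that each of
\begin{equation}\label{eq:lln}
\begin{gathered}
(g_i+\psi(v_i))^2-r(\psi,x_i/\tau),\qquad 1+[\psi^2+2\psi'](v_i)-r(\psi,x_i/\tau),\\
\xi_{k,i}\,(g_i+\psi(v_i))-\omega_k(1+\psi'(v_i))
\end{gathered}
\end{equation}
has mean zero. These variables are independent over $i$ and are bounded in absolute value by $L_i=C(1+\sum_{k\le t}\xi_{k,i}^2)$. They are also $L_i$-Lipschitz in $(\tau,\omega)$, with $C$ independent of $x_i$. Indeed, $\partial v_i/\partial\tau=-(v_i-g_i)/\tau$, and $v\psi'(v)$ and $v\psi''(v)$ are bounded because $\psi$ has compact support.

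Apply Bernstein's inequality to $\sum_iL_i$, and to the sums of (\ref{eq:lln}) at the points of a finite net. It follows that $n^{-1}\sum_{i\in K_j}$ of each expression in (\ref{eq:lln}) is $\approx0$, uniformly in $(\tau,\omega,\psi,j)$. We may therefore substitute random values of $\tau$, $\omega$ and $\psi$.

\emph{Step 3: induction.} Let $r_0=\min_{\psi\in\F}\inf_\theta r(\psi,\theta)>0$. We prove by induction on $t$ that
\begin{equation}\label{eq:ind}
z^t\approx\bar\sigma\e+\sum_{k\le t}\alpha_k^t\phi_k,\qquad\text{and w.o.p.}\quad
\frac{r_0}2\rho_k^2\le\rho_{k+1}^2\le\Big(1-\frac\eps4\Big)\rho_k^2+\bar\sigma^2\quad\text{for }k<t .
\end{equation}
For $t=0$ this follows from (\ref{eq:Gh}). Assume it for $t$. Then $(r_0/2)^t\le\rho_t^2\le t+1$ w.o.p. The Gram matrix of $\e,\phi_0,\dots,\phi_t$, divided by $m_0$, is entrywise $\approx I$. Hence $\tau_t\approx\rho_t$ and $\ip{\tilde\phi_k}{z^t}/m_0\approx\alpha_k^t$.

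Take $\tau=\tau_t$ and $\omega=\beta^t/\tau_t$ in Step 2. Equation (\ref{eq:Gz}) gives $G^Tz^t\approx\tau_tg+h^t$, so $v^t\approx v$. All of $\psi$, $\psi^2$ and $\psi'$ are Lipschitz. We may thus replace $v^t$ by $v$ in $x^{t+1}$, in $d_t$, and in the criterion (divided by $n$) that selects $\psi_{t,j}$. In particular, $-h^{t+1}$ is $\approx$ the vector with entries $\tau_t(g_i+\psi_{t,j}(v_i))$, $i\in K_j$. The first two expressions in (\ref{eq:lln}) now give
\[
\frac{\|h^{t+1}\|^2}{m_0}\approx\frac{\tau_t^2}{m_0}\sum_j\sum_{i\in K_j}r(\psi_{t,j},x_i/\tau_t)
\approx\rho_t^2\cdot\frac1{m_0}\sum_j\min_{\psi\in\F}\sum_{i\in K_j}r(\psi,x_i/\tau_t).
\]
The factor multiplying $\rho_t^2$ lies between $r_0$ and $D(x)/m_0\le1-\eps/2$. Since $\rho_t$ is bounded below, the inequalities in (\ref{eq:ind}) follow for $k=t$.

The third expression in (\ref{eq:lln}) gives $\ip{\tilde\xi_k}{h^{t+1}}/m_0\approx-d_t\beta_k^t$ for $k\le t$. By (\ref{eq:Gh}),
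\[
Gh^{t+1}\approx\sum_{k\le t+1}\alpha_k^{t+1}\phi_k-d_tz^t .
\]
Adding $\bar\sigma\e+d_tz^t$ completes the induction. Iterating the upper bound in (\ref{eq:ind}) proves the lemma.
\end{IEEEproof}

\subsection{Derivation of the Restart Bound}

Lemma \ref{lem:amp} does not apply to $\tilde x^\ell$, which depends on $G$. The operation $\Res$ is debiasing on a split sample, as in \cite{JM}. We show that the law of its output is dominated, up to a small exponential factor, by a measure that does not depend on $G$. Domination of this kind is also used to transfer tail bounds in adaptive data analysis \cite{Dwork}.

\begin{lemma}\label{lem:restart}
Let $\varrho>0$ be deterministic, and let $\tilde x$ be a function of the blocks other than the one used by $\Res$. Then w.o.p., with constants independent of $\varrho$ and of this function,
\[
\kappa'\varrho\le\Err(\tilde x)\le\varrho\quad\Longrightarrow\quad
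\Err\big(\AMP_{t_*}(\Res(\tilde x))\big)\le\kappa'\varrho+2\sigma/\sqrt\eps .
\]
\end{lemma}

\begin{IEEEproof}
We work on the event that the hypothesis holds. Append the normalized noise vector of the spare block to $B$ as a last column. This gives a $b\times(n+1)$ matrix $\bar B$ with iid $\mathcal N(0,1/b)$ entries. Write $(x-\tilde x,\sigma)=\rho q$, where $\rho=\Err(\tilde x)$ and $q$ is a unit vector. Then
\[
\Res(\tilde x)=x+(w_1,\dots,w_n),\qquad w=\rho(\bar B^T\bar B-I)q .
\]
W.o.p.\ the operator norm of $\bar B$ is at most $3\sqrt{n/b}$, and then $\Err(\Res(\tilde x))\le10(n/b)\varrho$.

Call $w\in\R^{n+1}$ \emph{bad} if the inequality of Lemma \ref{lem:amp} fails for $t=t_*$ and $u=x+(w_1,\dots,w_n)$. The set of bad vectors depends only on the main block. Each fixed $w$ is bad with probability at most $C_0e^{-c_0n}$. By the choice of $t_*$, it suffices to show that our random $w$ is w.o.p.\ not bad.

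Condition on the main block and on $\tilde x$, and let $\chi=\|\bar Bq\|^2$. Then
\[
w=\rho(\chi-1)q+\rho\sqrt{\chi/b}\;g,
\]
where $g$ is standard normal on $q^\perp$ and independent of $\chi$. The density $f$ of $\chi\sim\chi^2_b/b$ is at most $b$. Put $\zeta=\min\{c_0/4,1/2\}$. W.o.p.\ $|\chi-1|\le\zeta$. At a point $w=\alpha q+w'$ with $w'\perp q$ and $|\alpha|\le\zeta\rho$, the conditional density of $w$ is
\[
\rho^{-1}f(1+\alpha/\rho)\,(2\pi v^2)^{-n/2}e^{-\|w'\|^2/(2v^2)},\qquad v=\rho\sqrt{(1+\alpha/\rho)/b}.
\]
Round $v$ up to an integer power $v_*$ of $e^\zeta$. Since $\kappa'\varrho/\sqrt{2b}\le v\le\varrho\sqrt{2/b}$, the value $v_*$ lies in a deterministic set $V$ of bounded size. Moreover $(v_*/v)^n\le e^{\zeta n}$ and $\alpha^2/(2v_*^2)\le\zeta^2b\le\zeta n$. If $\varphi_v$ is the density of $\mathcal N(0,v^2I_{n+1})$, the density above is therefore at most
\[
\frac{b\sqrt{2\pi}\,v_*}{\rho}\,e^{2\zeta n}\varphi_{v_*}(w)\le C\sqrt n\,e^{2\zeta n}\sum_{v'\in V}\varphi_{v'}(w).
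\]
The right side does not depend on the conditioning. Integrate it over the bad set and average over the main block. By Fubini's theorem, the probability that the hypothesis holds, $|\chi-1|\le\zeta$ and $w$ is bad is at most $C\sqrt n\,|V|\,C_0e^{-c_0n/2}$.
\end{IEEEproof}

\section{Threshold Calculation}\label{sec:calc}

The three bounds give a recovery condition for each individual signal.

\begin{theorem}\label{thm:instance}
Fix $\eps$, $J$ and $\F$. For every $x\in\R^n$ with $m\ge D(x)+\eps n$ and every $\sigma\ge0$, the decoder of Section \ref{sec:comp} satisfies $\|\hat x-x\|\le8\sigma/\eps$ w.o.p. In particular, if $\sigma=0$ then $\hat x=x$ w.o.p.
\end{theorem}

\begin{IEEEproof}
The number of rounds is bounded. So w.o.p.\ Lemma \ref{lem:lp}, all instances of (\ref{eq:select}), and Lemma \ref{lem:restart} in each round $\ell$ with $\varrho=20\sqrt n\,a_{\ell+1}/\kappa$ hold together. We prove (\ref{eq:inv}) by induction on this event.

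Suppose that $\ell=0$ or that (\ref{eq:inv}) holds for $\ell$. Lemma \ref{lem:lp} and (\ref{eq:select}) give $\Err(\tilde x^\ell)\le\varrho$. Either $\Err(\tilde x^\ell)\le\kappa'\varrho$, which covers the case $\varrho=0$, or Lemma \ref{lem:restart} applies. In both cases (\ref{eq:select}) gives
\[
\Err(\hat x^{\ell+1})\le2\kappa'\varrho+\frac{4\sigma}{\sqrt\eps}\le\frac{\kappa\sqrt n}{32}a_{\ell+1}+\frac{\kappa\sqrt n}{32}a_{\ell+1}.
\]
This is (\ref{eq:inv}) for $\ell+1$. Since $Rs>n$, the bound for $\ell=R$ reads $\Err(\hat x)\le8\sigma/\eps$.
\end{IEEEproof}

To bound $D(x)$ in the nonuniform model we need some facts about $M$. They belong to the classical theory \cite{BC,DJM}, and we include a proof in the form required here.

\begin{lemma}\label{lem:M}
(a) For each $p\in[0,1]$ and $\zeta>0$ there is a finite $\F\subset\Psi$ such that $\min_{\psi\in\F}\int r(\psi,\theta)\,d\mu(\theta)\le M(p)+\zeta$ for all laws $\mu$ with $\mu(\{0\})\ge1-p$.
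(b) $M(p)<M_1(p)$ for $0<p<1$.
(c) $M$ is continuous on $[0,1]$.
\end{lemma}

\begin{IEEEproof}
With $r(\psi,\infty)=1$, the risk is continuous on the compact space $\R\cup\{\infty\}$. For a law $\mu$ on this space, put $\mathcal R(\mu)=\inf_{\psi\in\Psi}\int r(\psi,\theta)\,d\mu$. This function is weakly upper semicontinuous. Write $\mu=(1-a)\mu_0+a\delta_\infty$ with $\mu_0$ a law on $\R$. For $\Theta\sim\mu_0$ and $U=\Theta+Z$, the minimizer of $\E(Z+\psi(U))^2$ over measurable $\psi$ is $\psi^*(U)=-\E[Z\mid U]$. It is smooth and unique up to null sets. Since $\Psi$ is dense in $L^2$ of the law of $U$,
\[
\mathcal R(\mu)=(1-a)\mmse(\mu_0)+a .
\]
The function $\mmse$ is concave, and $\mmse(\mathcal N(0,v))\to1$ as $v\to\infty$. Replacing $\delta_\infty$ by $\mathcal N(0,v)$ therefore shows that $M(p)$ is the maximum of $\mathcal R$ over the compact set $\mathcal P_p=\{\mu:\mu(\{0\})\ge1-p\}$.

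The open sets $\{\mu:\int r(\psi,\theta)\,d\mu<M(p)+\zeta\}$, $\psi\in\Psi$, cover $\mathcal P_p$. A finite subcover gives (a).

For (b), let $\mu$ attain the maximum, so that $a\le p<1$. The infimum in (\ref{eq:M1}) is attained at some $\lambda\in(0,\infty)$. Soft thresholding corresponds to $\psi_\lambda(v)=-\max\{-\lambda,\min\{v,\lambda\}\}$. Its risk is $\E(|Z|-\lambda)_+^2$ at $0$ and at most $1+\lambda^2$ everywhere. As $\psi_\lambda$ is not smooth, it differs from $\psi^*$. Hence
\[
M(p)<(1-a)\int r(\psi_\lambda,\theta)\,d\mu_0+a\le M_1(p).
\]

Finally, $M$ is concave and nondecreasing, so it is continuous on $(0,1]$. Continuity at $0$ follows from (b), because $M_1(p)\to0$ as $p\to0$.
\end{IEEEproof}

We can now state the main result.

\begin{theorem}\label{thm:main}
For every $\eps>0$ there are constants $C,c>0$ and a deterministic decoder with input $(A,y,p_1,\dots,p_n)$ that solves at most $C$ weighted $\ell_1$ programs, performs at most $Cn^2$ further operations, and has the following property. In the nonuniform model, with arbitrary nonzero values, if
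\[
m\ \ge\ \sum_{i=1}^nM(p_i)+\eps n,
\]
then $\|\hat x-x\|\le16\sigma/\eps$ with probability at least $1-Ce^{-cn}$. In particular, recovery is exact when $\sigma=0$.
\end{theorem}

\begin{IEEEproof}
Choose $J$ so that $|M(p)-M(p')|\le\eps/6$ whenever $|p-p'|\le2/J$. Partition the indices so that $p_i\in[(j-1)/J,j/J]$ for $i\in K_j$, and put $\bar p_j=\min\{1,(j+1)/J\}$. Let $\F$ contain the zero function and the sets given by Lemma \ref{lem:M}(a) for $\bar p_1,\dots,\bar p_J$ with $\zeta=\eps/6$.

The zero function has risk $1$, so the classes with $|K_j|<\eps n/(6J)$ contribute at most $\eps n/6$ to $D(x)$. In every other class, Hoeffding's inequality shows that w.o.p.\ the fraction of nonzero entries is at most $\bar p_j$. Lemma \ref{lem:M}(a) then applies, for every $\tau$, to the empirical law of $(x_i/\tau)_{i\in K_j}$. Such a class contributes at most
\[
|K_j|\big(M(\bar p_j)+\eps/6\big)\le\sum_{i\in K_j}\big(M(p_i)+\eps/3\big).
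\]
Thus $D(x)\le\sum_iM(p_i)+\eps n/2$ w.o.p. Condition on $x$ and apply Theorem \ref{thm:instance} with slack $\eps/2$.
\end{IEEEproof}

\section{Threshold Calculation for Convex Penalties}

We now show that no choice of weights, and no other convex penalty, can match Theorem \ref{thm:main}. Fix a symmetric sub-Gaussian law $\nu$ with a density, for example $\mathcal N(0,1)$. In this section $\sigma=0$, and the entries $x_i$ are independent with laws $(1-p_i)\delta_0+p_i\nu$. As in \cite{OH,CM}, we compare convex recovery with denoising by a $1$-Lipschitz map.

\begin{lemma}\label{lem:lip}
For every $\zeta>0$ there is $\tau>0$ such that, for all $p\in[0,1]$, for $X\sim(1-p)\delta_0+p\nu$, and for all $1$-Lipschitz $\eta:\R\to\R$,
\[
\E\big(\eta(X+\tau Z)-X\big)^2\ge\tau^2\big(M_1(p)-\zeta\big).
\]
\end{lemma}

\begin{IEEEproof}
Write $\eta(\tau v)=\tau(v-\phi(v))$, so that $\phi$ is nondecreasing. With $Y\sim\nu$, the left side divided by $\tau^2$ is
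\[
(1-p)\,\E(Z-\phi(Z))^2+p\,\E\big(Z-\phi(Y/\tau+Z)\big)^2 .
\]
Choose $L$ with $\E[Z^2;|Z|>L]\le\zeta$. Let $\lambda_\pm$ be the point of $[0,L]$ nearest to $\pm\phi(\pm L)$. For $0\le\pm Z\le L$, monotonicity gives $(Z-\phi(Z))^2\ge(|Z|-\lambda_\pm)_+^2$. So the first expectation is at least $\frac12\sum_\pm\E(|Z|-\lambda_\pm)_+^2-\zeta$.

Choose $L'$ so that $\Lambda(a)=\E\min\{(Z-a)^2,L'\}$ is at least $1+a^2-\zeta/2$ for $|a|\le L$. The function $\Lambda$ is even and nondecreasing in $|a|$. Since $\nu$ has a density, the total variation distance between $(Z,Y+\tau Z)$ and $(Z,Y)$ tends to zero with $\tau$. The second expectation is therefore at least $\E\Lambda(\phi(Y/\tau))-o(1)$, uniformly in $\phi$. On the event $\pm Y>\tau L$, whose probability tends to $1/2$, we have $|\phi(Y/\tau)|\ge\lambda_\pm$. For small $\tau$, the second expectation is thus at least $\frac12\sum_\pm(1+\lambda_\pm^2)-\zeta$. The two bounds and (\ref{eq:M1}) give the lemma.
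\end{IEEEproof}

\begin{theorem}\label{thm:convex}
For every $\eps>0$ there are $C,c>0$, depending only on $\eps$ and $\nu$, such that the following holds. Let $m\le\sum_iM_1(p_i)-\eps n$. Let $f:\R^n\to\R\cup\{+\infty\}$ be any proper, lower semicontinuous convex function, which may depend on $m$, $\nu$ and the $p_i$. Then $x$ is the unique minimizer of $f$ on $\{u:Au=y\}$ with probability at most $Ce^{-cn}$.
\end{theorem}

\begin{IEEEproof}
Take $\tau$ from Lemma \ref{lem:lip} with tolerance $\eps/4$. Let $g$ be an independent standard normal vector, and put $U=x+\tau g$. Let $\Pi$ be the projection on any nonempty closed convex set. Given the other coordinates of $U$, the $i$th coordinate of $\Pi U$ is a $1$-Lipschitz function of $U_i$. Hence
\begin{equation}\label{eq:lower}
\E\|\Pi U-x\|^2\ge\tau^2\Big(\sum_iM_1(p_i)-\frac{\eps n}4\Big)\ge\tau^2\Big(m+\frac{3\eps n}4\Big).
\end{equation}

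Since $m<n$, recovery fails when $f(x)=\infty$. Otherwise let $\mathcal D(x)$ be the cone generated by $\{u-x:f(u)\le f(x)\}$, and let $\delta(x)=n-\E_g\dist^2(g,\mathcal D(x))$ be its statistical dimension. By \cite[Theorem II]{ALMT}, if $m\le\delta(x)-\sqrt{8n\log(4/\eta)}$, then $x$ is recovered with probability at most $\eta$. The overall success probability is thus at most $P+4e^{-\eps^2n/128}$, where $P$ is the probability of
\[
\mathcal A=\{x:\ f(x)<\infty,\ \delta(x)\le m+\eps n/4\}.
\]

Suppose $P>0$. Let $f_0$ be a median of $f(x)$ given $\mathcal A$, let $\mathcal C=\{f\le f_0\}$, and let $\Pi$ be the projection on $\mathcal C$. The functions
\[
F_0(x)=\dist(x,\mathcal C),\qquad F_1(x)=\big(\E_g\dist^2(x+\tau g,\mathcal C)\big)^{1/2}
\]
are convex and $1$-Lipschitz. With probability at least $P/2$ we have $F_0(x)=0$. With probability at least $P/2$ we have $x\in\mathcal A$ and $f(x)\ge f_0$. In the latter case $\mathcal C\subseteq x+\mathcal D(x)$, so $F_1(x)^2\ge\tau^2(n-m-\eps n/4)$.

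Fix $\zeta\in(0,1)$. Uniformly over convex $1$-Lipschitz functions $F$, we have $|F(x)-\E F(x)|\le\zeta\sqrt n$ w.o.p., and $\operatorname{Var}F(x)\le\zeta^2n$ for large $n$. To see this, let $x'$ be $x$ with the entries of magnitude above $L$ set to zero. For a large constant $L$, the variable $\|x-x'\|^2$ has mean at most $\zeta^2n/64$, and by Bernstein's inequality it is w.o.p.\ at most $\zeta^2n/16$. By Talagrand's inequality \cite{Tal}, $F(x')$ differs from its median by more than $t$ with probability at most $4e^{-t^2/(16L^2)}$. Both assertions follow.

If $P/2$ exceeded the failure probability in this concentration bound, we would have
\[
\E F_0^2\le2\zeta^2n,\qquad \E F_1^2\ge\tau^2(n-m-\eps n/4)-2\tau\zeta n .
\]
Since $\Pi x\in\mathcal C$, the projection satisfies $\|\Pi U-\Pi x\|^2\le\|U-\Pi x\|^2-\|U-\Pi U\|^2$. Taking expectations,
\[
\E\|\Pi U-\Pi x\|^2\le\tau^2n+\E F_0^2-\E F_1^2\le\tau^2(m+\eps n/4)+O(\zeta)n .
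\]
As $\E\|\Pi x-x\|^2\le2\zeta^2n$, a bound of the same form holds for $\E\|\Pi U-x\|^2$, with an implied constant that depends only on $\tau$. For $\zeta$ small in terms of $\tau$ and $\eps$, this contradicts (\ref{eq:lower}). Hence $P\le Ce^{-cn}$.
\end{IEEEproof}

\section{Examples}

\emph{Two classes.} In the setting of \cite{KXAH}, let the classes have sizes $\gamma_1n,\gamma_2n$ and probabilities $P_1,P_2\in(0,1)$. By Lemma \ref{lem:M}(b), the interval
\[
\gamma_1M(P_1)+\gamma_2M(P_2)\ <\ \frac mn\ <\ \gamma_1M_1(P_1)+\gamma_2M_1(P_2)
\]
is never empty. For a fixed ratio in it, our decoder succeeds w.o.p. Weighted $\ell_1$ minimization fails w.o.p.\ for all weights and all amplitudes, by Theorem \ref{thm:convex} and the fact that its success probability depends only on the support. For scale, the numerical evaluations in \cite{DJM} give $M(0.1)\approx0.30$ against $M_1(0.1)\approx0.33$. No proof here uses these figures.

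\emph{No prior information.} Take $J=1$ in Theorem \ref{thm:instance} and apply Lemma \ref{lem:M}(a). Every fixed vector with at most $pn$ nonzero entries is then recovered exactly, w.o.p., from $(M(p)+\eps)n$ measurements. For small $\eps$ this is strictly below the weak threshold of $\ell_1$ minimization. It covers the constant-modulus signals singled out in \cite{XC} without changing the matrix.

\emph{Known amplitudes.} Suppose that $|K_j|=\gamma_jn$ and that the entries in $K_j$ are iid copies of a fixed variable $X_j$, nonzero with probability $P_j$. Let $\mu_j^\tau$ be the law of $X_j/\tau$, and put
\[
\delta_B=\max\Big\{\sum_j\gamma_jP_j,\ \sup_{\tau>0}\sum_j\gamma_j\mmse(\mu_j^\tau)\Big\}.
\]
The second term is the usual threshold of Bayes-optimal AMP. As laws on $\R\cup\{\infty\}$, the $\mu_j^\tau$ extend continuously to $\tau\in[0,\infty]$, and $\sum_j\gamma_j\mathcal R(\mu_j^\tau)\le\delta_B$ there. The covering argument of Lemma \ref{lem:M}(a) gives a finite $\F$ with $\sum_j\gamma_j\min_{\psi\in\F}\int r(\psi,\theta)\,d\mu_j^\tau\le\delta_B+\eps/4$ for all $\tau$. Each $r(\psi,\cdot)$ has bounded variation, so the Dvoretzky--Kiefer--Wolfowitz inequality gives $D(x)\le(\delta_B+\eps/2)n$ w.o.p. By Theorem \ref{thm:instance}, the same construction recovers $x$ from $(\delta_B+\eps)n$ measurements.

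\emph{Least favorable amplitudes.} Celentano and Montanari \cite{CM} conjecture that, when the $\sqrt n\,x_i$ are iid with a known law $\pi$ of finite variance, $\sigma>0$ and $m/n\to\delta$, no polynomial-time algorithm has smaller asymptotic mean square error than Bayes-optimal AMP. Under this conjecture, the function $M$ in Theorem \ref{thm:main} cannot be lowered. Indeed, let $p_i=p$ and $\delta<M(p)$, and choose $\pi$ with $\pi(\{0\})\ge1-p$ and $\mmse(\pi)>\delta$. We may take $\pi$ bounded, with mass exactly $1-p$ at $0$. To do so, truncate it and move any excess mass slightly off the origin; $\mmse(\pi)=1-\E(\E[Z\mid\Theta+Z])^2$ changes arbitrarily little. The state evolution is
\[
\tau_{t+1}^2=\big(\sigma^2+\mathrm{err}(\tau_t)\big)/\delta,\qquad\tau_0=\infty,
\]
where $\mathrm{err}(\tau)$ is the Bayes error for $\pi$ at noise level $\tau$. For $\tau\ge1$ we have $\mathrm{err}(\tau)\ge\mmse(\pi)>\delta$. So $\tau_t\ge1$ for all $t$, and the squared error of AMP stays above $\delta$ for every $\sigma>0$. An efficient decoder with error $O(\sigma)$ w.o.p., clipped to the range of the signal, would beat it for small $\sigma$.

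This optimality statement is conditional, whereas Theorems \ref{thm:instance}--\ref{thm:convex} are not. Two further limitations should be noted. First, the nonzero values must be independent of $A$. Weighted $\ell_1$ minimization, above its higher threshold, also tolerates magnitudes chosen after $A$ is seen, and we do not claim this. Second, the constants in our decoder are large, and we have not tested it in simulations.

\end{document}
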